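\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\BM}{\mathcal{W}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\uH}{\underline H}

\begin{document}
\title{A direct proof of the Freidlin-Wentzell collision-laws\\ for self-stabilizing diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
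Jabir and Tugaut have identified the small-noise behavior of the time and place at which two self-stabilizing diffusions, attracted by different wells, first come close to each other. We give a short proof of their theorem, for non-reversible drifts and non-constant diffusion matrices. The laws of the diffusions are controlled for all times by a mean-variance decomposition. The collision is then located by applying It\^o's formula to a smoothed quasi-potential and by one change of measure. No stable exit-domain, coupling with a linearized process or large deviation principle is needed. The same argument covers the mean-field particle systems and exact collisions in dimension one.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the first encounter, as the noise intensity $\sigma$ vanishes, of two self-stabilizing diffusions in $\R^d$:
\begin{subequations}\label{MV}
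\begin{align}
\dd X_t&=-\big(\U(X_t)+\F\star\mu^X_t(X_t)\big)\dd t+\sigma\Gamma(X_t)\,\dd B_t\,,& X_0&=x_1\,,& \mu^X_t&=\mathrm{Law}(X_t)\,,\label{MV1}\\
\dd Y_t&=-\big(\U(Y_t)+\F\star\mu^Y_t(Y_t)\big)\dd t+\sigma\Gamma(Y_t)\,\dd \widetilde B_t\,,& Y_0&=x_2\,,& \mu^Y_t&=\mathrm{Law}(Y_t)\,.\label{MV2}
\end{align}
\end{subequations}
Here $B$ and $\widetilde B$ are independent Brownian motions, $\F$ is an attractive interaction, and the flow of $-\U$ carries $x_1$ and $x_2$ to different attractors. We also consider the particle systems
\begin{subequations}\label{particles}
\begin{align}
\dd X^{i,N}_t&=-\big(\U(X^{i,N}_t)+\F\star\mu^{X,N}_t(X^{i,N}_t)\big)\dd t+\sigma\Gamma(X^{i,N}_t)\,\dd B^i_t\,,& X^{i,N}_0&=x_1\,,\label{P1}\\
\dd Y^{i,N}_t&=-\big(\U(Y^{i,N}_t)+\F\star\mu^{Y,N}_t(Y^{i,N}_t)\big)\dd t+\sigma\Gamma(Y^{i,N}_t)\,\dd \widetilde B^i_t\,,& Y^{i,N}_0&=x_2\,,\label{P2}
\end{align}
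\end{subequations}
where $1\le i\le N$, the $2N$ Brownian motions are independent, and $\mu^{X,N}_t$, $\mu^{Y,N}_t$ are the empirical measures of the two systems.

\paragraph{Near collisions and an overview of the argument.}
For $\varepsilon>0$, let $\triangle_\varepsilon:=\{(x,y):\|x-y\|\le2\varepsilon\}$. The near collision-time and near collision-location are
\[
C_\varepsilon(\sigma):=\inf\{t\ge0:(X_t,Y_t)\in\triangle_\varepsilon\}\,,\qquad L_\varepsilon(\sigma):=\big(X_{C_\varepsilon(\sigma)},Y_{C_\varepsilon(\sigma)}\big)\,.
\]
We define $C^i_{\varepsilon,N}(\sigma)$ and $L^i_{\varepsilon,N}(\sigma)$ in the same way from the pair $(X^{i,N},Y^{i,N})$.

The asymptotics of these quantities were obtained by Jabir and Tugaut \cite{JT}, after a first version \cite{JT22} in the gradient case. Their work builds on the Kramers' type laws of \cite{HIP,T19}. The classical exit theorem \cite{FW,DZ} requires a Markov process and a domain stable under the flow, and neither is available here. Accordingly, \cite{JT} replaces $\triangle_\varepsilon$ by a family of products of balls, enlarges these along reversed flows, and recombines them by covering arguments. It then couples \eqref{MV} with Markov diffusions, in a bootstrap which controls the laws and the coupling together.

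We replace these steps by two observations.
\begin{itemize}
\item The laws can be controlled first, and for all times. Synchronization keeps $X_t$ within $O(\sigma)$ of its mean, and the interaction disappears from the equation of the mean because $\F$ is odd.
\item No domain is needed. Let $V$ be the quasi-potential of the pair. Up to time $\exp[2h/\sigma^2]$, the pair hardly leaves $\{V\le h\}$, and it comes close to each point of $\{V<h\}$. These two facts determine when and where it first hits $\triangle_\varepsilon$.
\end{itemize}

The tools have earlier sources. The smooth strict subsolution of Lemma~\ref{lem:V} and its use as an exponential barrier are due to Ishii and Souganidis \cite[Sections 2 and 3]{IS}, who treat parabolic equations on a stable domain. Lemma~\ref{lem:trials} adapts the repeated-trials argument of Freidlin and Wentzell \cite[Chapter 4]{FW}. Treating a McKean-Vlasov drift as a small perturbation of a frozen one is the viewpoint of Aleksian and Villeneuve \cite{AV}, whose exit theorem concerns bounded stable domains. Comparison with an independent copy is a familiar device for self-stabilizing processes \cite{BRTV,CGM}, and reduction to a perturbed equation for the mean appears, for instance, in \cite{LP}. Lemma~\ref{lem:stab} is a form of Malkin's theorem on total stability \cite{Hahn}. Our contribution is to combine these into a direct proof of the collision-laws. All of these ingredients are proved below in the form we need.

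\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean norm and $\B(x;r)$ for the open ball. We set $\W_\mu:=\U+\F\star\mu$, $\W_\lambda:=\U+\F(\cdot-\lambda)$ and
\[
t_h:=\exp\big[2h/\sigma^2\big]\,.
\]
An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $\sigma\downarrow0$, all other parameters being fixed. Constants $C$ never depend on $\sigma$ or on time.

\subsection{Model assumptions}

We work under the following assumptions $\mathbf{(B)}$.

\medskip\noindent
$\mathbf{(B)}$-$(i)$ \textit{The fields $\U$ and $\F$ are locally Lipschitz and are $O(\|x\|^q)$ at infinity, for some $q\ge1$. The field $\F$ is odd.}

\smallskip\noindent
$\mathbf{(B)}$-$(ii)$ \textit{The flow $\phi$ of $-\U$ has two distinct asymptotically stable equilibria $\lambda_1,\lambda_2$, and $\phi_t(x_k)\to\lambda_k$ as $t\to\infty$, for $k=1,2$.}

\smallskip\noindent
$\mathbf{(B)}$-$(iii)$ \textbf{(Synchronization)} \textit{For some $\theta>0$ and all probability measures $\mu$ with a finite $q$-th moment,}
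\begin{equation}\label{sync}
\big(\W_\mu(x)-\W_\mu(y)\big)\cdot(x-y)\ge\theta\|x-y\|^2\,,\qquad x,y\in\R^d\,.
\end{equation}

\noindent
$\mathbf{(B)}$-$(iv)$ \textit{The $d\times d$ matrix field $\Gamma$ is continuous, and $A:=\Gamma\Gamma^*$ satisfies $\Lambda^{-1}I\le A\le\Lambda I$ for some $\Lambda\ge1$.}

\medskip\noindent
\textbf{Remarks}

\noindent
$\bullet$ Assumptions $\mathbf{(A)}$ of \cite{JT} imply $\mathbf{(B)}$. We do not require $\nabla\U(\lambda_k)$ to be non-degenerate.

\noindent
$\bullet$ A solution of \eqref{MV} is understood to have a $q$-th moment which is locally bounded in time, so that its drift is defined. Our results hold for any solutions of \eqref{MV} and \eqref{particles}. Existence under $\mathbf{(A)}$ is a separate matter, treated in \cite[Section 1.2]{JT}, and we use no estimate from there.

\noindent
$\bullet$ By $\mathbf{(B)}$-$(i)$, for $G\in\{\U,\F\}$ and $x$ in a bounded set,
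\begin{equation}\label{growth}
\|G(x+y)-G(x)\|\le C\big(\|y\|+\|y\|^q\big)\,,\qquad y\in\R^d\,.
\end{equation}

\noindent
$\bullet$ The two orbits have different limits, so they never meet at the same time, and
\[
\varepsilon_0:=\tfrac12\inf_{t\ge0}\|\phi_t(x_1)-\phi_t(x_2)\|>0\,.
\]

\subsection{The quasi-potential}\label{ssec:V}

Let $b:\R^n\to\R^n$ be locally Lipschitz with $b(z_*)=0$. Let $\gamma$ be a continuous $n\times n$ matrix field such that $a:=\gamma\gamma^*$ satisfies $\Lambda^{-1}I\le a\le\Lambda I$. Put
\[
\ell(z,v):=\tfrac14\big\|\gamma(z)^{-1}(v-b(z))\big\|^2\,,\qquad \Ham(z,p):=b(z)\cdot p+p\cdot a(z)p\,.
\]
Completing the square gives
\begin{equation}\label{dual}
p\cdot v-\ell(z,v)\le\Ham(z,p)\,,\qquad\text{with equality for } v=b(z)+2a(z)p\,.
\end{equation}
The \emph{action} of a path $\psi$ on $[0,S]$ is $\int_0^S\ell(\psi_t,\dot\psi_t)\,\dd t$. The \emph{quasi-potential} $V(z)$ is the infimum of the action over all $S\ge 0$ and all $\mathcal C^1$ paths from $z_*$ to $z$. Piecewise $\mathcal C^1$ paths give the same infimum, since a corner can be rounded at an arbitrarily small cost.

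For the collision problem we take
\begin{equation}\label{pair}
n=2d\,,\quad z_*=(\lambda_1,\lambda_2)\,,\quad b(x,y)=-\big(\W_{\lambda_1}(x),\W_{\lambda_2}(y)\big)\,,\quad\gamma(x,y)=\mathrm{diag}\big(\Gamma(x),\Gamma(y)\big)\,.
\end{equation}
Since $\U(\lambda_k)=\F(0)=0$, we have $b(z_*)=0$, and \eqref{sync} gives
\begin{equation}\label{radial}
(z-z_*)\cdot b(z)\le-\theta\|z-z_*\|^2\,,\qquad z\in\R^n\,.
\end{equation}
The collision-cost of \cite{JT} and its set of minimizers are then
\[
H_0(\lambda):=V(\lambda,\lambda)\,,\qquad\uH_0:=\min H_0\,,\qquad\mathcal M_0:=\{\lambda\in\R^d:H_0(\lambda)=\uH_0\}\,.
\]
Lemma~\ref{lem:V} will show that $\uH_0>0$ and that $\mathcal M_0$ is compact and non-empty. We write $\mathcal M_0^*:=\{(\lambda,\lambda):\lambda\in\mathcal M_0\}\subset\mathcal M_0\times\mathcal M_0$.

\subsection{Main results}

\begin{thm}\label{thm:main1}
Assume $\mathbf{(B)}$. For every $\delta>0$ there exists $\varepsilon_1>0$ such that, for all $\varepsilon\in(0,\varepsilon_1)$,
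\[
\lim_{\sigma\to0}\PP\Big(\exp\Big[\frac{2}{\sigma^2}(\uH_0-\delta)\Big]<C_\varepsilon(\sigma)<\exp\Big[\frac{2}{\sigma^2}(\uH_0+\delta)\Big]\Big)=1
\]
and
\[
\lim_{\sigma\to0}\PP\Big(\dist\big(L_\varepsilon(\sigma),\mathcal M_0^*\big)\le\delta\Big)=1\,.
\]
\end{thm}

Letting $\varepsilon\to0$ gives all the iterated limits in the main theorem of \cite{JT} (Theorem 1.5 there).

\begin{thm}\label{thm:main2}
Assume $\mathbf{(B)}$. For every $\delta>0$ there exist $\varepsilon_1>0$ and $N_\delta$ such that, for all $N\ge N_\delta$, $1\le i\le N$ and $\varepsilon\in(0,\varepsilon_1)$, both limits in Theorem~\ref{thm:main1} hold for $C^i_{\varepsilon,N}(\sigma)$ and $L^i_{\varepsilon,N}(\sigma)$.
\end{thm}

This is \cite[Theorem 1.6]{JT}, with the meaning of ``$N$ large enough'' made explicit. The threshold does not depend on $\varepsilon$. It has to depend on $\delta$, as Appendix~\ref{app:N} shows.

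\medskip
Section~\ref{sec:flows} proves a collision-law for any It\^o process whose drift stays close to $b$. Sections~\ref{sec:SS} and~\ref{sec:particles} check this closeness for \eqref{MV} and \eqref{particles}. The proof of Theorem~\ref{thm:main1} is complete at the end of Section~\ref{sec:SS}. Appendix~\ref{app:1d} treats exact collisions in dimension one.

Besides It\^o's formula, Girsanov's theorem and Gronwall's lemma, we use two textbook facts. An asymptotically stable equilibrium attracts compact subsets of its basin uniformly \cite{Hahn}. A continuous martingale with $M_0=0$ and $\langle M\rangle_1\le v$ satisfies $\PP(\sup_{t\le1}|M_t|\ge x)\le2e^{-x^2/(2v)}$ \cite[Chapter IV]{RY}.

\section{On the first hitting-times of a perturbed flow}\label{sec:flows}

Let $b,\gamma,z_*$ be as in Section~\ref{ssec:V}. We consider processes $Z$, indexed by $\sigma$, of the form
\begin{equation}\label{Z}
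\dd Z_t=\big(b(Z_t)+e_t\big)\dd t+\sigma\gamma(Z_t)\,\dd\BM_t\,,
\end{equation}
where $\BM$ is an $(\mathcal F_t)$-Brownian motion and the error $e$ is continuous and adapted. The process $Z$ need not be Markov. Throughout, $T\ge0$ is a deterministic time independent of $\sigma$.

\subsection{Two estimates for It\^o processes}

The first estimate says that a real process needs an exponentially long time to cross a band against its drift.

\begin{lem}\label{lem:barrier}
Let $\dd\xi_t=\alpha_t\,\dd t+\sigma\beta_t\cdot\dd\BM_t$ be real-valued, with $\alpha,\beta$ continuous and adapted. Fix constants $C$, $\xi_-$, $\xi_+$ and $h$ with $0<h<\xi_+-\xi_-$, and let $\tau:=\inf\{t\ge T:\xi_t\ge\xi_+\}$. Let $E$ be the event that $\xi_T\le\xi_-$, that $\tau\le t_h$, and that
\begin{equation}\label{band}
\alpha_t+\|\beta_t\|^2\le0\quad\text{and}\quad\|\beta_t\|\le C\qquad\text{for all } t\in[T,\tau]\text{ with }\xi_t\ge\xi_-\,.
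\end{equation}
Then $\PP(E)\to0$ as $\sigma\downarrow0$.
\end{lem}

\begin{proof}
Let $g(y):=e^y-1-y-y^2/2$ for $y\ge0$ and $g(y):=0$ for $y<0$. Then $g$ is $\mathcal C^2$, $g\ge0$, $g'\ge0$ and $g''(y)=g'(y)+y^+$. Put $y_t:=2(\xi_t-\xi_-)/\sigma^2$. By It\^o's formula, the drift of $g(y_t)$ is
\[
\frac2{\sigma^2}\Big(g'(y_t)\big(\alpha_t+\|\beta_t\|^2\big)+y_t^+\|\beta_t\|^2\Big)\,.
\]
On $E$, it is at most $k_\sigma:=4C^2(\xi_+-\xi_-)\sigma^{-4}$ throughout $[T,\tau]$. Let $\tau'$ be the minimum of $\tau$, $t_h$ and the first time after $T$ at which the drift exceeds $k_\sigma$. Localization and Fatou's lemma give $\EE\big[g(y_{\tau'});\,\xi_T\le\xi_-\big]\le k_\sigma t_h$. On $E$ we have $\tau'=\tau$, so
\[
\PP(E)\le\frac{k_\sigma\,t_h}{g\big(2(\xi_+-\xi_-)/\sigma^2\big)}\longrightarrow0\,.\qedhere
\]
\end{proof}

The second estimate says that a point $z$ is approached by time $t_h$ as soon as $h>V(z)$.

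\begin{lem}\label{lem:trials}
Let $D$ be a compact set on which the flow of $b$ converges uniformly to $z_*$, and let $h>V(z)$. There exists $\kappa>0$, depending only on $b,\gamma,D,z,h$, such that for every $T$ and every open set $O\ni z$,
\[
\tau:=\inf\big\{t\ge T:\ Z_t\in O\ \text{ or }\ Z_t\notin D\ \text{ or }\ \|e_t\|>\kappa\big\}<t_h\qquad\text{w.h.p.}
\]
\end{lem}

\begin{proof}
\textbf{Step 1: paths.} Fix $h_1\in(V(z),h)$ and a path from $z_*$ to $z$ of action less than $h_1$. For $x\in D$, let $\psi^x$ follow the flow of $b$ from $x$ for a time $S_1$, then move along a segment to $z_*$ in unit time, and then follow the fixed path. The first piece costs nothing. Since $\ell(z_*,0)=0$, the cost of the second tends to $0$ as $S_1\to\infty$, uniformly in $x$.

Fix $S_1$ so that the supremum over $x\in D$ of the total action is less than $h_1$, and let $S$ be the total duration. The positions and velocities of these paths are uniformly bounded, and $\ell$ is continuous. Hence there is $\kappa>0$ such that
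\begin{equation}\label{tube}
\int_0^S\sup_{\|y\|,\|e\|\le\kappa}\ell\big(\psi^x_t+y,\dot\psi^x_t-e\big)\,\dd t\le h_1\,,\qquad x\in D\,.
\end{equation}
Given $O$, choose $r\in(0,\kappa]$ with $\B(z;r)\subset O$.

\smallskip\noindent
\textbf{Step 2: one trial.} Fix $s\ge T$ with $\PP(\tau>s)>0$, and let $\bar\PP:=\PP(\,\cdot\mid\tau>s)$. Take $s$ as the new origin of time, so that $Z_0\in D$ and $\BM$ is a $\bar\PP$-Brownian motion. Set $\psi:=\psi^{Z_0}$ and
\[
\zeta:=\tau\wedge S\wedge\inf\{t:\|Z_t-\psi_t\|\ge r\}\,,\qquad u_t:=\gamma(Z_t)^{-1}\big(\dot\psi_t-e_t-b(Z_t)\big)\mathbf 1_{\{t<\zeta\}}\,.
\]
By \eqref{tube}, $\int_0^S\|u_t\|^2\dd t\le4h_1$. Girsanov's theorem gives a probability $\QQ$ under which $\BM'_t:=\BM_t-\sigma^{-1}\int_0^tu_v\,\dd v$ is a Brownian motion, with
\[
\frac{\dd\bar\PP}{\dd\QQ}=\exp\Big[-\frac J\sigma-\frac1{2\sigma^2}\int_0^S\|u_t\|^2\dd t\Big]\,,\qquad J:=\int_0^Su_t\cdot\dd\BM'_t\,.
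\]
The control $u$ was chosen so that $Z_\zeta-\psi_\zeta=\sigma\int_0^\zeta\gamma(Z_t)\,\dd\BM'_t$. By Chebyshev's inequality, the event
\[
E:=\big\{\|Z_\zeta-\psi_\zeta\|<r\,,\ J\le4\sqrt{h_1}\big\}
\]
satisfies $\QQ(E)\ge1-n\Lambda S\sigma^2/r^2-\frac14\ge\frac12$ for small $\sigma$. On $E$, either $\zeta=\tau$, or $\zeta=S$ and $Z_S\in O$. In both cases $\tau\le S$. Returning to the original time, we obtain, for small $\sigma$ and all $s\ge T$,
\[
\PP(\tau\le s+S\mid\tau>s)\ge p_\sigma:=\tfrac12\exp\Big[-\frac{4\sqrt{h_1}}\sigma-\frac{2h_1}{\sigma^2}\Big]\,.
\]

\noindent
\textbf{Step 3: repetition.} It follows that $\PP(\tau>T+kS)\le e^{-kp_\sigma}$ for every integer $k\ge0$. Take $k=\lfloor t_h/(2S)\rfloor$. Then $T+kS<t_h$ for small $\sigma$, and $kp_\sigma\to\infty$ because $h>h_1$.
\end{proof}

\subsection{Asymptotic estimates for hitting-times}

In the rest of this section we assume \eqref{radial}. Set
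\[
c:=\frac{\theta}{4\Lambda}\,,\qquad w(z):=c\|z-z_*\|^2\,.
\]

\begin{lem}\label{lem:V}
The function $V$ is locally Lipschitz, $V(z_*)=0$ and $V\ge w$. In particular its sublevel sets are compact. For every compact set $D$ and every $\eta>0$, there is a smooth function $f$ such that
\[
|f-V|<\eta\ \text{ on } D\,,\qquad\Ham(z,\nabla f(z))<0\ \text{ on } D\cap\{V\ge\eta\}\,.
\]
\end{lem}

\begin{proof}
Appending a segment to a path shows that
\begin{equation}\label{DPP}
V(z+sv)\le V(z)+\int_0^s\ell(z+tv,v)\,\dd t\,,\qquad z,v\in\R^n,\ s>0\,.
\end{equation}
Taking unit vectors $v$, we see that $V$ is finite and locally Lipschitz. Next, \eqref{radial} gives
\begin{equation}\label{strict}
\Ham(z,\nabla w(z))\le(-2c\theta+4c^2\Lambda)\|z-z_*\|^2=-\theta w(z)\,.
\end{equation}
By \eqref{dual}, $\frac{\dd}{\dd t}w(\psi_t)\le\ell(\psi_t,\dot\psi_t)$ along any path. Hence $V\ge w$.

Let $V_j:=V\star\rho_j$, where $\rho_j$ is a smooth probability density supported in $\B(0;1/j)$. Convolve \eqref{DPP} with $\rho_j$, divide by $s$ and let $s\downarrow0$. This gives $\nabla V_j(z)\cdot v\le\int\ell(z-y,v)\rho_j(y)\,\dd y$. Choose $v=b(z)+2a(z)\nabla V_j(z)$, which is bounded uniformly in $j$ and $z\in D$. By the equality case in \eqref{dual} and the continuity of $\ell$,
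\[
\Ham(z,\nabla V_j(z))\le\int\big(\ell(z-y,v)-\ell(z,v)\big)\rho_j(y)\,\dd y\le o(1)\qquad(j\to\infty)\,,
\]
uniformly on $D$. Put $f:=(1-s)V_j+sw$ with $s\in(0,1)$. Since $\Ham(z,\cdot)$ is convex, \eqref{strict} yields $\Ham(z,\nabla f(z))\le o(1)-s\theta w(z)$ on $D$. The function $w$ is bounded away from $0$ on $D\cap\{V\ge\eta\}$. It suffices to take $s$ small and then $j$ large.
\end{proof}

We say that $Z$ satisfies $\mathbf S(\kappa,H,T)$ if, with high probability,
\[
\|Z_T-z_*\|\le\kappa\,,\qquad\text{and}\qquad\|e_t\|\le\kappa\ \text{ for all } t\in[T,t_H]\text{ such that } V(Z_t)\le H\,.
\]
This condition becomes weaker when $\kappa$ increases or $H$ decreases. The constants $\kappa$ in the next three statements depend neither on $T$ nor on the process $Z$.

\begin{prop}\label{prop:confine}
Let $0<h<H$. There exists $\kappa>0$ such that, under $\mathbf S(\kappa,H,T)$, w.h.p.\ $V(Z_t)<H$ for all $t\in[T,t_h]$.
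\end{prop}

\begin{proof}
Let $f$ be given by Lemma~\ref{lem:V} for $D:=\{V\le H\}$ and $\eta:=(H-h)/4$. Apply Lemma~\ref{lem:barrier} to $\xi_t:=f(Z_t)$, with $\xi_-:=2\eta$ and $\xi_+:=H-\eta$, so that $\xi_+-\xi_-=h+\eta$. Here $\beta_t=\gamma(Z_t)^*\nabla f(Z_t)$ and
\[
\alpha_t+\|\beta_t\|^2=\Ham\big(Z_t,\nabla f(Z_t)\big)+e_t\cdot\nabla f(Z_t)+\frac{\sigma^2}2\mathrm{Trace}\big(a\nabla^2f\big)(Z_t)\,.
\]
If $Z_t\in D$ and $\xi_t\ge\xi_-$, then $Z_t$ lies in the compact set $D\cap\{V\ge\eta\}$, on which the first term has a negative maximum. For $\kappa$ and $\sigma$ small, the inequalities in \eqref{band} therefore hold at all such times with $\|e_t\|\le\kappa$. Decrease $\kappa$ so that $\|z-z_*\|\le\kappa$ implies $V(z)<\eta$. Then $\|Z_T-z_*\|\le\kappa$ implies $\xi_T\le\xi_-$.

Suppose that the event in $\mathbf S(\kappa,H,T)$ occurs and that $V(Z)$ reaches $H$ during $[T,t_h]$. At the first such time, $\xi\ge\xi_+$, and $Z$ has not yet left $D$. So the event $E$ of Lemma~\ref{lem:barrier} occurs, and its probability tends to $0$.
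\end{proof}

\begin{prop}\label{prop:hit}
Let $z\in\R^n$, $0<2\eta<V(z)$ and $H:=V(z)+2\eta$. There exists $\kappa>0$ with the following property. Let $K$ be any closed set which contains $z$ in its interior and on which $V\ge V(z)-\eta$. Under $\mathbf S(\kappa,H,T)$, the time $\tau_K:=\inf\{t\ge T:Z_t\in K\}$ satisfies w.h.p.
\[
t_{V(z)-2\eta}<\tau_K<t_{V(z)+\eta}\qquad\text{and}\qquad V(Z_{\tau_K})<H\,.
\]
\end{prop}

\begin{proof}
Proposition~\ref{prop:confine} with the levels $V(z)-2\eta<V(z)-\eta$ gives the lower bound. Now let $h:=V(z)+\eta$. With the levels $h<H$, the same proposition shows that w.h.p.\ $V(Z_t)<H$ on $[T,t_h]$, and hence also $\|e_t\|\le\kappa$ there. Apply Lemma~\ref{lem:trials} with $D=\{V\le H\}$, which is uniformly attracted to $z_*$ by \eqref{radial}, and with $O$ the interior of $K$. Two of its three alternatives have just been excluded, so w.h.p.\ $\tau_K<t_h$, and then $V(Z_{\tau_K})<H$. The smallest of the three values of $\kappa$ used here does not depend on $K$.
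\end{proof}

\subsection{Asymptotic estimates for the near collision}

We now specialize to \eqref{pair}. Before time $T$, we only ask that
\begin{equation}\label{track}
\sup_{t\le T}\big\|Z_t-\big(\phi_t(x_1),\phi_t(x_2)\big)\big\|\longrightarrow0\quad\text{in probability as }\sigma\downarrow0\,.
\end{equation}

\begin{thm}\label{thm:abstract}
For every $\delta>0$ there exist $\kappa,H,\varepsilon_1>0$ with the following property. If $Z$ satisfies $\mathbf S(\kappa,H,T)$ and \eqref{track} for some $T$, and if $0<\varepsilon<\varepsilon_1$, then $\tau:=\inf\{t\ge0:Z_t\in\triangle_\varepsilon\}$ satisfies w.h.p.
\[
t_{\uH_0-\delta}<\tau<t_{\uH_0+\delta}\qquad\text{and}\qquad\dist(Z_\tau,\mathcal M_0^*)\le\delta\,.
\]
\end{thm}

\begin{proof}
As $\eta\downarrow0$, the compact sets $\triangle_\eta\cap\{V\le\uH_0+2\eta\}$ decrease to $\mathcal M_0^*$. Fix $\eta$, with $2\eta<\min(\delta,\uH_0)$, for which this set lies within distance $\delta$ of $\mathcal M_0^*$. As $\varepsilon\downarrow0$, the compact sets $\triangle_\varepsilon\cap\{V\le\uH_0-\eta\}$ decrease to the empty set. So they are empty for all $\varepsilon$ below some $\varepsilon_1\in(0,\min(\eta,\varepsilon_0)]$.

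Take $\kappa$ and $H$ from Proposition~\ref{prop:hit}, for this $\eta$ and a point $z\in\mathcal M_0^*$. For $\varepsilon<\varepsilon_1$, the set $K=\triangle_\varepsilon$ meets the requirements of that proposition. Since $\varepsilon<\varepsilon_0$, \eqref{track} gives $\tau=\tau_K$ w.h.p. The bounds on $\tau$ follow, and w.h.p.\ $Z_\tau\in\triangle_\eta\cap\{V\le\uH_0+2\eta\}$.
\end{proof}

\section{On the near collision of the self-stabilizing diffusions}\label{sec:SS}

We state the estimates for $X$. They hold for $Y$ with $(x_2,\lambda_2)$ in place of $(x_1,\lambda_1)$.

\subsection{Uniform-in-time control of the laws}

\begin{lem}\label{lem:stab}
For every $r>0$ there exists $\eta>0$ with the following property. Let $\bar t\ge0$, and let $m$ be a continuous path on $[0,\bar t\,]$ such that
\begin{equation}\label{mean}
m_t=x_1-\int_0^t\U(m_s)\,\dd s+\Delta_t\,,\qquad\Delta_0=0\,,
\end{equation}
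and $\|\Delta_t-\Delta_{\lfloor t\rfloor}\|\le\eta$ for all $t\le\bar t$. Then $\|m_t-\phi_t(x_1)\|<r$ for all $t\le\bar t$.
\end{lem}

\begin{proof}
Choose $\rho\in(0,r/6]$ such that the orbits started in $D:=\overline{\B(\lambda_1;2\rho)}$ remain in $\B(\lambda_1;r/3)$ and converge to $\lambda_1$. Choose an integer $S\ge1$ such that $\phi_S$ maps $D\cup\{x_1\}$ into $\B(\lambda_1;\rho)$. Let $L$ be a Lipschitz constant of $\U$ on the closed $\rho$-neighborhood of the orbits started in $D\cup\{x_1\}$. Choose $\eta$ with $S\eta e^{LS}<\rho$.

If $m_{jS}\in D\cup\{x_1\}$, Gronwall's lemma gives
\[
\|m_{jS+t}-\phi_t(m_{jS})\|<\rho\qquad\text{for } 0\le t\le S\,,\ jS+t\le\bar t\,.
\]
By induction, $m_{jS}\in D$ for all $j\ge1$ with $jS\le\bar t$. The case $j=0$ proves the claim on $[0,S]$. At later times, $\|m_t-\lambda_1\|<r/3+\rho$ and $\|\phi_t(x_1)-\lambda_1\|<r/3$.
\end{proof}

\begin{prop}\label{prop:law}
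For every $p\ge1$, $\ \sup_{t\ge0}\EE\|X_t-\phi_t(x_1)\|^p\to0$ as $\sigma\downarrow0$.
\end{prop}

\begin{proof}
\textbf{Step 1: the spread.} Let $X'$ be an independent copy of $X$. Both processes have the drift $-\W_{\mu^X_t}$. For $p\ge4$, \eqref{sync} and Young's inequality bound the drift of $\|X_t-X'_t\|^p$ by
\[
-p\theta\|X_t-X'_t\|^p+C\sigma^2\|X_t-X'_t\|^{p-2}\le-\theta\|X_t-X'_t\|^p+C'\sigma^p\,.
\]
Apply It\^o's formula to $e^{\theta t}\|X_t-X_t'\|^p$, localize, and use Fatou's lemma. This gives $\EE\|X_t-X'_t\|^p\le C'\sigma^p/\theta$. With $m_t:=\EE X_t$, Jensen's inequality yields, for every $p\ge1$,
\begin{equation}\label{spread}
\sup_{t\ge0}\EE\|X_t-m_t\|^p\le C_p\,\sigma^p\,.
\end{equation}

\noindent
\textbf{Step 2: the mean.} Since $\F$ is odd, $\EE[\F\star\mu^X_t(X_t)]=\EE[\F(X_t-X'_t)]=0$. Therefore $m$ satisfies \eqref{mean} with
\[
\Delta_t=\int_0^t\EE\big[\U(m_s)-\U(X_s)\big]\,\dd s\,.
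\]
Fix $r>0$, and suppose that $\|m_t-\phi_t(x_1)\|$ first reaches $r$ at a finite time $\bar t$. On $[0,\bar t\,]$, $m$ lies in a bounded set independent of $\sigma$. By \eqref{growth} and \eqref{spread}, the integrand has norm at most $C\sigma$ there, for $\sigma\le1$. When $C\sigma\le\eta$, this contradicts Lemma~\ref{lem:stab}. Hence $\sup_{t\ge0}\|m_t-\phi_t(x_1)\|\to0$, and \eqref{spread} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}}

The pair $Z=(X,Y)$ has the form \eqref{Z}, with the data \eqref{pair} and
\begin{equation}\label{error}
e_t=\Big(\F(X_t-\lambda_1)-\F\star\mu^X_t(X_t)\,,\ \F(Y_t-\lambda_2)-\F\star\mu^Y_t(Y_t)\Big)\,.
\end{equation}
This process is continuous by \eqref{spread} and uniform integrability. By Theorem~\ref{thm:abstract}, it suffices to find, for given $\kappa$ and $H$, a time $T$ for which \eqref{track} and $\mathbf S(\kappa,H,T)$ hold.

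For any $T$, subtracting the equations of $X$ and $\phi(x_1)$ gives
\[
\EE\sup_{t\le T}\|X_t-\phi_t(x_1)\|\le\int_0^T\EE\Big[\|\U(X_s)-\U(\phi_s(x_1))\|+\|\F(X_s-X'_s)\|\Big]\dd s+C\sigma\sqrt T\,.
\]
The right-hand side tends to $0$ by \eqref{growth} and Proposition~\ref{prop:law}. The same holds for $Y$, which proves \eqref{track}. In particular, $\|Z_T-z_*\|\le\kappa$ w.h.p.\ if $T$ is large.

When $V(Z_t)\le H$, the point $X_t$ lies in a fixed bounded set. By \eqref{growth}, the first component of $e_t$ then has norm at most
\[
C\int\big(\|x-\lambda_1\|+\|x-\lambda_1\|^q\big)\,\mu^X_t(\dd x)\,.
\]
By Proposition~\ref{prop:law} and $\mathbf{(B)}$-$(ii)$, we can fix $T$ so large that this is at most $\kappa/2$ for all $t\ge T$ and all small $\sigma$. The second component is treated in the same way. Thus $\mathbf S(\kappa,H,T)$ holds. \qed

\begin{rem}
The proof also treats each fixed radius $\varepsilon\in(0,\varepsilon_0)$. Let $\uH_\varepsilon:=\min_{\triangle_\varepsilon}V>0$. Apply Proposition~\ref{prop:hit} to $K=\triangle_\varepsilon$ and an interior point $z$ with $V(z)\le\uH_\varepsilon+\eta$, for arbitrarily small $\eta$. We find that $\frac{\sigma^2}2\log C_\varepsilon(\sigma)$ and $V(L_\varepsilon(\sigma))$ both converge to $\uH_\varepsilon$ in probability. Hence $L_\varepsilon(\sigma)$ concentrates on the minimizers of $V$ in $\triangle_\varepsilon$.
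\end{rem}

\section{On the near collision of the particle systems}\label{sec:particles}

The argument of Section~\ref{sec:SS} carries over, with empirical averages in place of expectations. We write $X^j$ for $X^{j,N}$ and set $m_t:=\frac1N\sum_jX^j_t$.

\subsection{Control of the empirical measures}

\begin{prop}\label{prop:emp}
Let $H>0$, $r\in(0,1]$ and $R^2:=(H+2)/c$, where $c=\theta/(4\Lambda)$. For every sufficiently large $N$, w.h.p.
\[
\sum_{j=1}^N\|X^j_t-m_t\|^2\le R^2\quad\text{and}\quad\|m_t-\phi_t(x_1)\|<r\qquad\text{for all } t\le t_H\,.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: the spread.} Let $\xi_t:=c\sum_j\|X^j_t-m_t\|^2$. The gradient of this expression with respect to the $j$-th particle is $2c(X^j_t-m_t)$. These vectors sum to zero, so in the drift of $\xi$ we may subtract $\W_{\mu^{X,N}_t}(m_t)$ from each force $\W_{\mu^{X,N}_t}(X^j_t)$. In the notation of Lemma~\ref{lem:barrier}, \eqref{sync} then gives
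\[
\alpha_t\le-2\theta\xi_t+cNd\Lambda\sigma^2\,,\qquad\|\beta_t\|^2\le4c\Lambda\xi_t=\theta\xi_t\,.
\]
For small $\sigma$, \eqref{band} thus holds with $\xi_-=1$ and $\xi_+=H+2$. Since $\xi_0=0$, the lemma with $T=0$ and $h=H$ gives the first bound.

\smallskip\noindent
\textbf{Step 2: the mean.} Since $\F$ is odd, $m$ satisfies \eqref{mean} with
\[
\Delta_t=\int_0^t\frac1N\sum_j\big(\U(m_s)-\U(X^j_s)\big)\,\dd s+M_t\,,\qquad M_t:=\frac\sigma N\sum_j\int_0^t\Gamma(X^j_s)\,\dd B^j_s\,.
\]
Let $\eta$ be given by Lemma~\ref{lem:stab}. The bracket of each coordinate of $M$ grows at rate at most $\Lambda\sigma^2/N$. The exponential martingale inequality and a union bound over unit time intervals give
\[
\PP\Big(\sup_{t\le t_H}\|M_t-M_{\lfloor t\rfloor}\|>\frac\eta2\Big)\le2d\,(t_H+1)\exp\Big[-\frac{N\eta^2}{8d\Lambda\sigma^2}\Big]\,.
\]
This tends to $0$ if $N\eta^2>16d\Lambda H$.

Work outside this event and on the event of Step 1. Suppose that $\|m_t-\phi_t(x_1)\|$ first reaches $r$ at a time $\bar t\le t_H$. On $[0,\bar t\,]$, all particles lie in a ball independent of $N$. The integrand in $\Delta$ then has norm at most $\frac CN\sum_j\|X^j_s-m_s\|\le CR/\sqrt N$, with $C$ independent of $N$. For large $N$ this is at most $\eta/2$, which contradicts Lemma~\ref{lem:stab}.
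\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}

Take $\kappa,H,\varepsilon_1$ from Theorem~\ref{thm:abstract}. The pair $Z=(X^{i,N},Y^{i,N})$ has the form \eqref{Z}, where $e$ is given by \eqref{error} with the empirical measures in place of the laws.

For fixed $N$, \eqref{particles} is a stochastic differential equation with locally Lipschitz drift, and its noise term tends to $0$ in probability, uniformly on $[0,T]$. Its solution for $\sigma=0$ is $X^{j,N}_t=\phi_t(x_1)$, $Y^{j,N}_t=\phi_t(x_2)$. Gronwall's lemma therefore gives \eqref{track} for every $T$.

Let $r\in(0,1]$, and choose $T$ such that $\|\phi_t(x_k)-\lambda_k\|\le\min(r,\kappa/4)$ for $t\ge T$ and $k=1,2$. Then $\|Z_T-z_*\|\le\kappa$ w.h.p. On the event of Proposition~\ref{prop:emp}, for $t\in[T,t_H]$, all the $X^j_t$ lie within distance $R+2$ of $\lambda_1$. The first component of $e_t$ thus has norm at most
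\[
\frac CN\sum_j\|X^j_t-\lambda_1\|\le C\Big(\frac R{\sqrt N}+2r\Big)\,,
\]
with $C$ independent of $r$ and $N$. The same holds for the second component. Taking $r$ small and then $N$ large gives $\mathbf S(\kappa,H,T)$. None of these choices involves $\varepsilon$, and Theorem~\ref{thm:abstract} applies. \qed

\appendix

\section{The number of particles must depend on the accuracy}\label{app:N}

The statement of \cite[Theorem 1.6]{JT} could be read as allowing a single large $N$ for all $\delta$. That reading fails for the symmetric double-well example of \cite[Remark 1.7]{JT}. Take $d=1$, $\Gamma=1$, $\U(x)=x^3-x$, $\F(x)=2x$, $x_1=\lambda_1=-1$ and $x_2=\lambda_2=1$.

\begin{prop}
In this example $\uH_0=5/2$. For all $N>10$ and $\varepsilon>0$, w.h.p.\ $C^i_{\varepsilon,N}(\sigma)<t_{\uH_0-1/N}$.
\end{prop}

\begin{proof}
When $b=-\nabla P$, $\gamma=I$ and $P(z_*)=0$, we have $\ell(z,v)=\frac14\|v-\nabla P(z)\|^2+v\cdot\nabla P(z)$. Hence $V\ge P$. Equality holds at every point whose orbit converges to $z_*$, as one sees by running that orbit backwards. For the data \eqref{pair}, this gives
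\[
H_0(\lambda)=\tfrac12(\lambda^2-1)^2+(\lambda+1)^2+(\lambda-1)^2=\tfrac12\lambda^4+\lambda^2+\tfrac52\,.
\]

The full system \eqref{particles} is a gradient diffusion $Z$ in $\R^{2N}$, with potential
\[
P(\mathbf x,\mathbf y)=\mathcal E(\mathbf x)+\mathcal E(\mathbf y)\,,\qquad\mathcal E(\mathbf x):=\sum_j\Big(\tfrac14\big((x^j)^2-1\big)^2+(x^j-\bar x)^2\Big)\,,
\]
where $\bar x$ is the average of the $x^j$. At a critical point of $\mathcal E$, we have $(x^j)^3+x^j=2\bar x$ for all $j$. So the $x^j$ have a common value, which is $0$ or $\pm1$. Since $\mathcal E(0)=N/4>5/2$, the only critical points of $P$ in $\{P\le5/2\}$ are its four zeros. They are asymptotically stable, with disjoint open basins. Let $D$ be the connected component of $\{P\le5/2\}$ containing the starting point $z_*$. By connectedness, the compact set $D$ lies in the basin of $z_*$.

Put $h:=5/2-1/N$. Choose $k\in(0,1)$ and $\xi_->0$ such that $\xi_+:=5k/2>h+\xi_-$. For $\xi_t=kP(Z_t)$ and $Z_t\in D$, we have
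\[
\alpha_t+\|\beta_t\|^2=-k(1-k)\|\nabla P(Z_t)\|^2+O(\sigma^2)\,.
\]
For small $\sigma$ this is negative whenever $\xi_t\ge\xi_-$. By Lemma~\ref{lem:barrier}, w.h.p.\ $Z$ stays in $D$ until time $t_h$.

Let $z$ be obtained from $z_*$ by moving $x^i$ and $y^i$ to $0$. The potential increases along the segment from $z_*$ to $z$, and $P(z)=\frac12+2(1-\frac1N)=\frac52-\frac2N$. Therefore $z\in D$ and $V(z)=P(z)<h$. Lemma~\ref{lem:trials}, with $e=0$, $T=0$ and $O=\{|x^i-y^i|<2\varepsilon\}$, concludes the proof.
\end{proof}

\section{Exact collisions in dimension one}\label{app:1d}

\begin{thm}
Assume $\mathbf{(B)}$ with $d=1$, and let $C(\sigma):=\inf\{t\ge0:X_t=Y_t\}$. For every $\delta>0$, w.h.p.
\[
t_{\uH_0-\delta}<C(\sigma)<t_{\uH_0+\delta}\qquad\text{and}\qquad\dist\big(X_{C(\sigma)},\mathcal M_0\big)\le\delta\,.
\]
The same holds for each pair $(X^{i,N},Y^{i,N})$ once $N$ exceeds a threshold depending on $\delta$.
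\end{thm}

\begin{proof}
We may assume $x_1<x_2$, so that $\lambda_1<\lambda_2$. Then $C(\sigma)$ is the hitting-time of $K:=\{(x,y):x\ge y\}$. Every path from $z_*$ to $K$ meets the diagonal, so $\min_KV=\uH_0$. Given a small $\eta>0$, choose $z$ in the interior of $K$ with $V(z)\le\uH_0+\eta$.

Sections~\ref{sec:SS} and~\ref{sec:particles} establish \eqref{track} and $\mathbf S(\kappa,H,T)$ for arbitrary $\kappa$ and $H$, with $N$ large in the second case. By \eqref{track}, w.h.p.\ there is no collision before $T$. Proposition~\ref{prop:hit} then gives w.h.p.
\[
t_{\uH_0-2\eta}<C(\sigma)<t_{\uH_0+2\eta}\qquad\text{and}\qquad H_0\big(X_{C(\sigma)}\big)<\uH_0+3\eta\,.
\]
The compact sets $\{H_0\le\uH_0+3\eta\}$ decrease to $\mathcal M_0$ as $\eta\downarrow0$, so it suffices to take $\eta$ small.
\end{proof}

\end{document}
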